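\documentclass[11pt,leqno]{article}
\usepackage{amssymb, amsmath, amsthm}

\allowdisplaybreaks

\def\ve{\varepsilon}
\def\beq{\begin{equation}}
\def\eeq{\end{equation}}
\def\E{\mathbb E}
\def\Z{\mathbb Z}
\def\bq{\mathbf q}
\def\bd{\mathbf d}
\def\bu{\mathbf u}
\def\bx{\mathbf x}
\def\one{\mathbf 1}

\newtheorem{theorem}{Theorem}
\newtheorem{known}{Theorem}
\renewcommand{\theknown}{\Alph{known}}
\newtheorem{lemma}{Lemma}

\begin{document}

\numberwithin{equation}{section}
\title{Can one find long progressions of generalized twin primes without almost primes?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}
\label{sec:1}

Put $\theta(n)=\log n$ for prime $n$ and $\theta(n)=0$ otherwise. A number $\vartheta\in(0,1]$ is a \emph{level of distribution} of the primes if, for all $A,\ve>0$,
\beq
\sum_{d\le Y^{\vartheta-\ve}}E(Y,d)\ll_{A,\ve}\frac{Y}{(\log Y)^A},\quad
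E(Y,d):=\max_{(a,d)=1}\biggl|\sum_{\substack{n\le Y\\ n\equiv a\,(d)}}\theta(n)-\frac{Y}{\varphi(d)}\biggr|.
\label{eq:level}
\eeq
The background of this note is formed by two well-known theorems.

\begin{known}[Green and Tao \cite{GT}]
\label{th:A}
For every $m$ there is an $m$-term arithmetic progression of primes.
\end{known}

\begin{known}[Goldston, Pintz and Y{\i}ld{\i}r{\i}m \cite{GPY}]
\label{th:B}
If some $\vartheta>1/2$ is a level of distribution, then infinitely many gaps between primes are bounded by a constant depending on $\vartheta$. For $\vartheta>0.971$ the constant can be taken to be $16$.
\end{known}

In 2010 Pintz showed that the two conclusions hold simultaneously.

\begin{theorem}[Pintz \cite{Pin1}]
\label{th:1}
Let $\vartheta>1/2$ be a level of distribution. Then for some $d$ with $0<d\le C_1(\vartheta)$, the primes $p$ whose successor among the primes is $p+d$ contain arithmetic progressions of every finite length. For $\vartheta>0.971$ one can take $d\le16$.
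\end{theorem}

Our purpose is to give a short proof of Theorem~\ref{th:1}. Apart from the elementary estimates of Chebyshev and Mertens, it quotes a single result, the relative Szemer\'edi theorem (Theorem~\ref{th:C} below). Neither Theorem~\ref{th:B} nor any other sieve result is assumed.

The argument gives a more general statement at no extra cost. A set $\mathcal H=\{h_1<\dots<h_k\}$ of non-negative integers is \emph{admissible} if it misses a residue class modulo each prime. For $F$ on $[0,\infty)^k$ put
\beq
I(F)=\int F^2\,d\bu,\qquad J_j(F)=\int\Bigl(\int F\,du_j\Bigr)^2\prod_{i\ne j}du_i .
\label{eq:IJ}
\eeq
Following Maynard \cite{May1}, let $M_k$ be the supremum of $\sum_jJ_j(F)/I(F)$ over all non-zero real $F\in L^2$ supported on the simplex $u_1+\dots+u_k\le1$.

\begin{theorem}
\label{th:2}
Let $\vartheta$ be a level of distribution, let $k,r\ge2$ satisfy $\vartheta M_k>2(r-1)$, and let $\mathcal H$ be an admissible $k$-tuple. Then there is a set $\mathcal H'\subseteq\mathcal H$ with $|\mathcal H'|\ge r$ and the following property. There are arbitrarily long arithmetic progressions of positive integers $x$ for each of which the primes in $[x+h_1,x+h_k]$ are exactly the numbers $x+h$, $h\in\mathcal H'$.
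\end{theorem}

\noindent
{\bf Remark.}
By the Bombieri--Vinogradov theorem $\vartheta=1/2$ is a level of distribution. Maynard \cite{May1} showed that $M_{105}>4$ and $M_k\to\infty$. So Theorem~\ref{th:2} also contains unconditional forms of Theorem~\ref{th:1}, for pairs and for longer strings of consecutive primes. Such forms are due to Pintz \cite{Pin2}, \cite{Pin3}. What we claim as new is the proof.

\section{The method of Pintz and its later versions}
\label{sec:2}

The obstacle to combining Theorems~\ref{th:A} and~\ref{th:B} is a conflict of scales. To detect two primes among the $n+h_i$, $n\le N$, with $k$ fixed, one needs a sieve weight whose length is a fixed power of $N$. To detect $m$-term progressions one needs a pseudorandom weight, and its length must be $N^\eta$ with $\eta\to0$ as $m\to\infty$.

Pintz \cite{Pin1} uses two different weights and passes from one to the other through almost primes. He shows by double contour integration that the long weight is concentrated on those $n$ for which no $n+h_i$ has a prime factor below $N^c$. From this he deduces that $\gg N/\log^kN$ such $n$ give two primes, and an upper bound sieve makes the primes consecutive. Finally he constructs a short weight which is large on these $n$, and verifies the linear forms and correlation conditions of \cite{GT} for it.

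Parts of this scheme have since been shortened. In \cite{Pin3} the long weight is that of Maynard and Tao, for which estimates on small prime factors are also found in \cite{May2} and \cite{Pol}. Banks, Freiberg and Turnage-Butterbaugh \cite{BFT} obtain consecutive primes by a suitable choice of residue class. Conlon, Fox and Zhao \cite{CFZ1} removed the correlation condition, as follows. We write $\Z_N=\Z/N\Z$, and $\E$ for an average or expectation.

\begin{known}[{\cite{CFZ1}; see \cite[Theorem 4.3]{CFZ2}}]
\label{th:C}
Fix $m\ge3$ and $\alpha>0$, and let $N\to\infty$ through the primes. Suppose that $\nu=\nu_N:\Z_N\to[0,\infty)$ satisfies
\beq
\E_{\bx\in\Z_N^{2m}}\prod_{\psi\in\Psi}\nu(\psi(\bx))=1+o(1)
\label{eq:lfc}
\eeq
for every subset $\Psi$ of the following $m2^{m-1}$ forms in the variables $x_i^{(0)},x_i^{(1)}$ $(1\le i\le m)$:
\beq
\sum_{i\ne j}(j-i)x_i^{(\omega_i)},\qquad 1\le j\le m,\quad \omega_i\in\{0,1\}\ \ (i\ne j).
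\label{eq:forms}
\eeq
If $0\le f\le\nu$ and $\E f\ge\alpha$, then, with a constant $c(m,\alpha)>0$,
\beq
\E_{x,h\in\Z_N}f(x)f(x+h)\cdots f(x+(m-1)h)\ge c(m,\alpha)-o(1).
\label{eq:count}
\eeq
\end{known}

Even with all these improvements one still has two weights and three separate pieces of analysis: the asymptotics for the long weight, its concentration on almost primes, and the linear forms estimate for the short weight. The last is usually proved with Fourier integrals and the zeta function, as in \cite{CFZ2}. The work \cite{BST} on general linear equations in bounded gap primes also passes through almost primes.

A different route is opened by the recent preprint \cite{OAI}. It gives a quasipolynomial bound in Szemer\'edi's theorem, under which any count $\gg N/(\log N)^C$ of generalized twin primes yields progressions. This moves the difficulty into a long argument resting on quantitative inverse theorems for the Gowers norms. We do not use it; Theorem~\ref{th:C} needs only the qualitative theorem of Szemer\'edi.

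\section{The idea of the proof}
\label{sec:3}

We use one weight $\Lambda^2$, chosen so that it factors:
\beq
\Lambda(n)^2=\text{constant}\times\nu(n)\,g(n)^2,\qquad \nu\ \text{pseudorandom},\quad g\ \text{bounded}.
\label{eq:idea}
\eeq
Here $\nu$ is a short sieve by the primes up to $N^{\eta^2}$, and $g$ is a long sieve by the larger primes. The function $g$ is bounded for a trivial reason: each $n+h_i$ has boundedly many prime factors above $N^{\eta^2}$. A set with a positive proportion of the mass of $\Lambda^2$ then has a positive proportion of the mass of $\nu$, and Theorem~\ref{th:C} applies at once. Almost primes never have to be counted. There are three steps.

\smallskip
Step 1. We expand the weight in products of the centred indicators $1/p-\one_{p\mid n}$ and evaluate the sieve sums for \emph{arbitrary} bounded coefficients.

\smallskip
Step 2. We delete the small prime factors from the arguments of Maynard's coefficients. This changes the sieve sums very little and produces \eqref{eq:idea}.

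\smallskip
Step 3. We verify \eqref{eq:lfc} for $\nu$ and apply Theorem~\ref{th:C}.

\smallskip
Steps 1 and 3 are both instances of one elementary statement, Lemma~\ref{lem:1}.

Several ingredients are borrowed. The inequality that detects primes and the numerical choices in Section~\ref{sec:8} come from \cite{GPY}, and the multidimensional coefficients from \cite{May1}. The expansion in Step~1 is a form of Selberg's diagonalization; its basis functions are normalized Ramanujan sums, whose use in sieves is described in \cite{Ram}. Treating small primes by a preliminary sieve is also a classical device (see \cite{FI}). We have not found in the literature the use of \eqref{eq:idea} to bypass almost primes, or the derivation of all the required mean values from a single lemma.

\section{Preparations. Notation}
\label{sec:4}

Fix $\vartheta,k,r,\mathcal H$ as in Theorem~\ref{th:2}. Throughout, $N$ tends to infinity through the primes, and
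\[
w=\log\log\log N,\quad W=\prod_{p\le w}p,\quad P=\prod_{w<p\le N}p,\quad B=\frac{\varphi(W)}{W}\log N .
\]
Thus $W\le(\log\log N)^2=o(B)$. Implied constants may depend on the fixed data. A dependence on the parameter $\eta$ of Section~\ref{sec:6} is shown by a subscript, and $o(1)$ refers to $N\to\infty$ with everything else fixed.

As in \cite{BFT}, assign distinct primes $p_h>h_k$ to the integers $h\in[h_1,h_k]\setminus\mathcal H$. For large $N$ they all divide $W$. By admissibility and the Chinese remainder theorem there is a $b\in[0,W)$ with $p_h\mid b+h$ for all these $h$, and $(b+h_i,W)=1$ for all $i$. Put
\[
L_i(n)=Wn+b+h_i,\qquad
\mathcal A=\{1\le n\le N:\ \text{at least $r$ of the $L_i(n)$ are prime}\}.
\]
For $n\ge1$, every prime in $[L_1(n),L_k(n)]$ is one of the $L_i(n)$. Since $w>h_k$, a prime $p\mid P$ divides at most one of the $L_i(n)$.

The letters $q,q_i$ always denote divisors of $P$. We have
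\beq
\sum_q\frac1q=\prod_{p\mid P}\Bigl(1+\frac1p\Bigr)\ll B,\qquad
\sum_{q\le N^u}\frac1q=(u+o(1))B\quad(0<u\le1).
\label{eq:mertens}
\eeq
The first estimate is Mertens'. For the second, the sum of $1/n$ over $n\le N^u$ with $(n,W)=1$ is $uB+O(W)$, and the non-squarefree $n$ contribute $\ll B\sum_{p>w}p^{-2}=o(B)$.

Define
\[
e_p(x)=\frac1p-\one_{p\mid x},\qquad e_q(x)=\prod_{p\mid q}e_p(x),
\]
so that $|e_q|\le1$. For $\bq=(q_1,\dots,q_t)$ write $|\bq|=q_1\cdots q_t$. For a real function $y(\bq)$ put
\beq
\Lambda_y(x_1,\dots,x_t)=\sum_{\bq}y(\bq)\prod_{i=1}^te_{q_i}(x_i),\qquad
Q(y)=\sum_{\bq}\frac{y(\bq)^2}{|\bq|}.
\label{eq:def}
\eeq

\begin{lemma}
\label{lem:1}
Let $X=(X_1,\dots,X_t)$ be a random vector of residue classes modulo $P$, whose reductions modulo the different primes $p\mid P$ are independent. Suppose that for $p\mid P$ and $i\ne j$
\beq
\Pr(p\mid X_i)=\frac1p+O\Bigl(\frac1{p^2}\Bigr),\qquad
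\Pr(p\mid X_i\text{ and }p\mid X_j)=O\Bigl(\frac1{p^2}\Bigr).
\label{eq:hyp}
\eeq
If $|y|\le K$, then
\[
\E\,\Lambda_y(X)^2=Q(y)+O(K^2B^t/w),
\]
where the constant depends only on $t$ and the constants in \eqref{eq:hyp}.
\end{lemma}

\begin{proof}
By \eqref{eq:hyp}, for $i\ne j$,
\[
\E\,e_p(X_i)\ll p^{-2},\qquad \E\,e_p(X_i)^2=p^{-1}+O(p^{-2}),\qquad \E\,|e_p(X_i)e_p(X_j)|\ll p^{-2}.
\]
Since $|e_p|\le1$, it follows that for all $S,T\subseteq\{1,\dots,t\}$
\[
\E\prod_{i\in S}e_p(X_i)\prod_{i\in T}e_p(X_i)=\one_{S=T}\,p^{-|S|}+\ve_p(S,T),\qquad \sum_{S,T}|\ve_p(S,T)|\le Cp^{-2}.
\]
To choose a pair $\bq,\bq'$ is to choose, for each $p\mid P$, the sets $S_p=\{i:p\mid q_i\}$ and $T_p=\{i:p\mid q_i'\}$. By independence,
\[
\E\,\Lambda_y(X)^2=\sum_{\bq,\bq'}y(\bq)y(\bq')\prod_{p\mid P}\Bigl(\one_{S_p=T_p}\,p^{-|S_p|}+\ve_p(S_p,T_p)\Bigr).
\]
Multiply out the product. The terms containing no $\ve_p$ sum to $Q(y)$. The absolute values of the others sum to at most
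\[
K^2\prod_{p\mid P}\Bigl(\Bigl(1+\frac1p\Bigr)^t+\frac C{p^2}\Bigr)-K^2\prod_{p\mid P}\Bigl(1+\frac1p\Bigr)^t
\ll K^2B^t\Bigl(\exp\Bigl(\sum_{p>w}\frac C{p^2}\Bigr)-1\Bigr),
\]
which is $\ll K^2B^t/w$.
\end{proof}

\section{Step 1. The sieve sums}
\label{sec:5}

Take $t=k$, and abbreviate $\Lambda_y(L_1(n),\dots,L_k(n))$ to $\Lambda_y(n)$. Let $y_j=\sum_{q_j}y(\bq)/q_j$, a function of the other $k-1$ variables, and put
\beq
\Delta(y)=\frac1B\sum_{j=1}^kQ(y_j)-(r-1)Q(y).
\label{eq:Delta}
\eeq

\begin{lemma}
\label{lem:2}
Let $R=N^\sigma$ with a fixed $\sigma\in(0,\vartheta/2)$. If $|y|\le1$ and $y$ is supported on $|\bq|\le R$, then
\beq
\frac kN\sum_{n\in\mathcal A}\Lambda_y(n)^2\ge\Delta(y)-o(B^k).
\label{eq:lem2}
\eeq
\end{lemma}

\begin{proof}
We have $e_q(x)=\sum_{d\mid q}\mu(d)(d/q)\one_{d\mid x}$. Hence $\Lambda_y(n)$ is a linear combination of the indicators of the conditions ``$d_i\mid L_i(n)$ for all $i$'', where $d_i\mid P$ and $|\bd|\le R$. The coefficients are $\ll B^k$ by \eqref{eq:mertens}. The conditions belonging to a pair $\bd,\bd'$ are either incompatible, or define one residue class modulo the squarefree number $d=\prod_i[d_i,d_i']$. At most $(3k)^{\omega(d)}$ pairs give the same $d$, where $\omega(d)$ is the number of prime factors of $d$. So for all integers $n$
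\beq
\Lambda_y(n)^2=\sum_{\substack{d\mid P\\ d\le R^2}}\ \sum_{a\bmod d}\kappa(d,a)\one_{n\equiv a\,(d)},\qquad
\sum_a|\kappa(d,a)|\ll(3k)^{\omega(d)}B^{2k}.
\label{eq:kappa}
\eeq
In particular $\sum_{d,a}|\kappa(d,a)|\ll R^2(\log N)^{O(1)}$, which is $o(N/\log N)$.

A class modulo $d$ has frequency $1/d+O(1/N)$ in $[1,N]$. The average of \eqref{eq:kappa} over $n\le N$ is therefore, up to $o(1)$, its expectation for $n$ uniform modulo $P$. For such $n$ the events $p\mid L_i(n)$, $1\le i\le k$, are disjoint and have probability $1/p$. Lemma~\ref{lem:1} gives
\beq
\frac1N\sum_{n\le N}\Lambda_y(n)^2=Q(y)+o(B^k).
\label{eq:S1}
\eeq

Next fix $j$ and put $Y=WN$. For $d\mid P$, $d\le R^2$, we have
\beq
\sum_{\substack{n\le N\\ n\equiv a\,(d)}}\theta(L_j(n))=\frac{Y}{\varphi(W)}\cdot\frac{\one_{(L_j(a),d)=1}}{\varphi(d)}+O\bigl(E(Y,Wd)+\log N\bigr).
\label{eq:ap}
\eeq
Cauchy's inequality, the trivial bound $E(Y,Wd)\ll Y(\log N)/d$ and \eqref{eq:level} show that for every $A$
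\begin{align*}
\sum_d(3k)^{\omega(d)}E(Y,Wd)
&\ll\biggl(Y\log N\sum_d\frac{(9k^2)^{\omega(d)}}d\biggr)^{1/2}\biggl(\sum_dE(Y,Wd)\biggr)^{1/2}\\
&\ll_A N(\log N)^{-A},
\end{align*}
because $WR^2\le Y^{\vartheta-\ve}$ for some $\ve>0$. So when \eqref{eq:ap} is combined with \eqref{eq:kappa}, the errors total $o(N)$.

The fraction $\one_{(L_j(a),d)=1}/\varphi(d)$ is the probability that $n\equiv a\pmod d$ when $n$ is uniform among the classes modulo $P$ with $(L_j(n),P)=1$. For such $n$ we have $e_{q_j}(L_j(n))=1/q_j$, so that $\Lambda_y(n)=\Lambda_{y_j}\bigl((L_i(n))_{i\ne j}\bigr)$. The events $p\mid L_i(n)$, $i\ne j$, are disjoint and have probability $1/(p-1)$. Lemma~\ref{lem:1} with $t=k-1$ and $K\ll B$ gives
\beq
\frac1N\sum_{n\le N}\theta(L_j(n))\Lambda_y(n)^2=\frac W{\varphi(W)}\bigl(Q(y_j)+o(B^{k+1})\bigr).
\label{eq:S2}
\eeq

Finally, $L_j(n)\le2WN$ for $n\le N$, and hence
\[
k\,\one_{\mathcal A}(n)\ge\sum_{j=1}^k\frac{\theta(L_j(n))}{\log(2WN)}-(r-1).
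\]
Multiply by $\Lambda_y(n)^2$ and average. Since $\log(2WN)\sim\log N$ and $Q(y_j)\ll B^{k+1}$, \eqref{eq:lem2} follows from \eqref{eq:S1} and \eqref{eq:S2}.
\end{proof}

\section{Step 2. A weight that factors}
\label{sec:6}

Choose $\tau<\vartheta/2$ with $\tau M_k>r-1$. The forms $I$ and $J_j$ are continuous on $L^2$ of the simplex, and replacing $F(\bu)$ by $F(\bu/\tau)$ multiplies $J_j/I$ by $\tau$. So we can fix a Lipschitz function $F:[0,\infty)^k\to[-1,1]$, vanishing for $u_1+\dots+u_k>\tau$, such that
\[
\gamma:=\sum_{j=1}^kJ_j(F)-(r-1)I(F)>0 .
\]
Maynard's choice of coefficients is
\[
y^*(\bq)=F\Bigl(\frac{\log q_1}{\log N},\dots,\frac{\log q_k}{\log N}\Bigr).
\]
By \eqref{eq:mertens}, the measure with mass $1/(Bq)$ at $\log q/\log N$ for each $q\le N$ converges weakly to Lebesgue measure on $[0,1]$. The numbers $B^{-k}Q(y^*)$ and $B^{-k-1}Q(y_j^*)$ are integrals of fixed continuous functions against its $k$th and $(k+1)$th powers. They therefore tend to $I(F)$ and $J_j(F)$, and
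\beq
\Delta(y^*)=(\gamma+o(1))B^k.
\label{eq:ystar}
\eeq

Let $\eta\in(0,1)$ be fixed, and put $z=N^{\eta^2}$. Write $q=q^\flat q^\sharp$, where $q^\flat$ is the product of the prime factors $p\le z$ of $q$. Let $\mathcal S$ be the set of $q$ with $q=q^\flat\le N^\eta$, and define
\beq
\rho(x)=\sum_{q\in\mathcal S}e_q(x),\qquad G=\sum_{q\in\mathcal S}\frac1q,\qquad
\nu(n)=G^{-k}\prod_{i=1}^k\rho(L_i(n))^2 .
\label{eq:nu}
\eeq
Since $\mathcal S$ contains every $q\le z$, \eqref{eq:mertens} gives $B\ll_\eta G\ll B$. Also $G\ge1$, so $0\le\nu\le N^{2k\eta}$.

\begin{lemma}
\label{lem:3}
For every sufficiently small $\eta$ we have
\beq
\frac1N\sum_{n\in\mathcal A}\nu(n)\gg_\eta1 .
\label{eq:dense}
\eeq
\end{lemma}

\begin{proof}
Let
\[
y(\bq)=y^*(q_1^\sharp,\dots,q_k^\sharp)\prod_{i=1}^k\one_{q_i^\flat\le N^\eta}.
\]
Then $|y|\le1$, and $y$ is supported on $|\bq|\le N^{\tau+k\eta}$. We take $\eta$ so small that $\tau+k\eta<\vartheta/2$.

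We first show that $y$ is as good as $y^*$. We have
\[
|y(\bq)-y^*(\bq)|\ll\sum_{i=1}^k\frac{\log q_i^\flat}{\eta\log N}.
\]
Indeed, if some $q_i^\flat>N^\eta$ then the right side exceeds $1$, and otherwise the bound follows from the Lipschitz property of $F$. Moreover
\[
\sum_q\frac{\log q^\flat}q\le\sum_{p\le z}\frac{\log p}p\sum_q\frac1q\ll\eta^2B\log N .
\]
Hence $\sum_{\bq}|y(\bq)-y^*(\bq)|/|\bq|\ll\eta B^k$. Since $|y+y^*|\le2$ and $y_j+y_j^*\ll B$, factoring the differences of squares in \eqref{eq:Delta} gives $\Delta(y)-\Delta(y^*)\ll\eta B^k$. For small $\eta$ and large $N$, \eqref{eq:ystar} and Lemma~\ref{lem:2} now yield
\beq
\frac kN\sum_{n\in\mathcal A}\Lambda_y(n)^2\ge\frac\gamma2B^k .
\label{eq:mass}
\eeq

Next, $e_q=e_{q^\flat}e_{q^\sharp}$, and in $\Lambda_y$ the small and large parts of the $q_i$ vary independently. Thus
\[
\Lambda_y(n)=g(n)\prod_{i=1}^k\rho(L_i(n)),\qquad
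g(n)=\sum_{\bq:\ q_1^\flat=\dots=q_k^\flat=1}y^*(\bq)\prod_{i=1}^ke_{q_i}(L_i(n)).
\]
For $1\le n\le N$ the number $L_i(n)\le N^2$ has at most $2/\eta^2$ prime factors above $z$. So
\[
|g(n)|\le\prod_{i=1}^k\prod_{z<p\le N}\bigl(1+|e_p(L_i(n))|\bigr)
\le\biggl(2^{2/\eta^2}\prod_{z<p\le N}\Bigl(1+\frac1p\Bigr)\biggr)^k\ll_\eta1 .
\]
Therefore $\Lambda_y(n)^2=G^k\nu(n)g(n)^2\ll_\eta B^k\nu(n)$, and \eqref{eq:mass} implies \eqref{eq:dense}.
\end{proof}

\section{Step 3. Pseudorandomness. Proof of Theorem~\ref{th:2}}
\label{sec:7}

We regard $\nu$ as a function on $\Z_N$ by using the representatives $1,\dots,N$.

\begin{lemma}
\label{lem:4}
Let $\psi_1,\dots,\psi_v$ be fixed non-zero integer linear forms in $s$ variables, no two of them proportional. If $\eta\le1/(10kv)$, then
\beq
\E_{\bx\in\Z_N^s}\prod_{l=1}^v\nu(\psi_l(\bx))=1+o(1).
\label{eq:lem4}
\eeq
\end{lemma}

\begin{proof}
Let $t=kv$ and let $y$ be the indicator function of $\mathcal S^t$, so that $Q(y)=G^t$. Given any integers $a_1,\dots,a_v$, define for $\bu\in\Z^s$
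\[
X_{l,i}=L_i(a_l+\psi_l(\bu)),\qquad \Phi(\bu)=\prod_{l,i}\rho(X_{l,i})^2=\Lambda_y(X)^2 .
\]
Let $\bu$ be uniform modulo $P$. For large $N$, any two of the forms are linearly independent modulo every $p>w$, and none vanishes identically modulo $p$. So each event $p\mid X_{l,i}$ has probability $1/p$. Two of these events are disjoint if they have the same $l$, and independent otherwise. By Lemma~\ref{lem:1}, the expectation of $\Phi$ is $G^t+o(B^t)=(1+o(1))G^t$, uniformly in the $a_l$.

Now $\Phi$ is a sum of at most $N^{2t\eta}\le N^{1/5}$ products of functions $e_q$. Each product is bounded by $1$, and is periodic in every coordinate of $\bu$ with a period which divides $P$ and is at most $N^{1/5}$. Put $U=\lfloor\sqrt N\rfloor$. The average of $\Phi$ over $[1,U]^s$ differs from the expectation above by $O(N^{2/5}/U)=o(1)$, so it too is $(1+o(1))G^t$.

In \eqref{eq:lem4} replace $\bx$ by $\bx+\bu$ and average over $\bu\in[1,U]^s$; this changes nothing. Let $a_l\in[1,N]$ represent $\psi_l(\bx)$. Each $a_l$ is uniformly distributed, so for all but a proportion $O(U/N)$ of the $\bx$, all the numbers $a_l+\psi_l(\bu)$ stay in $[1,N]$. For these $\bx$ the product in \eqref{eq:lem4} is $G^{-t}\Phi(\bu)$, whose average over $\bu$ is $1+o(1)$. The other $\bx$ contribute $O(N^{1/5}U/N)=o(1)$.
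\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:2}]
Fix $m\ge3$, and then fix $\eta\le1/(10km2^{m-1})$ small enough for Lemma~\ref{lem:3}. The forms \eqref{eq:forms} involve distinct non-empty sets of variables, so Lemma~\ref{lem:4} gives \eqref{eq:lfc}.

Split $\mathcal A$ into at most $2^{k+1}$ classes, according to the set $\mathcal H'=\{h_i:L_i(n)\text{ is prime}\}$ and to whether $n<N/2$. By Lemma~\ref{lem:3} there is a class $\mathcal A'$ such that $f=\nu\one_{\mathcal A'}$ has mean at least $\alpha$, where $\alpha>0$ does not depend on $N$. Apply Theorem~\ref{th:C}. The terms with $h=0$ contribute at most $N^{2km\eta-1}=o(1)$ to \eqref{eq:count}. So for large $N$ the class $\mathcal A'$ contains a non-constant $m$-term progression modulo $N$. Its successive differences, taken in $\Z$, are congruent modulo $N$ and smaller than $N/2$ in absolute value. They are therefore equal, and we have a progression of integers $n$.

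The numbers $x=Wn+b$ also form an $m$-term progression. By the choice of $b$, the primes in $[x+h_1,x+h_k]$ are exactly those in $x+\mathcal H'$. Finally, there are finitely many possible sets $\mathcal H'$, so one of them occurs for arbitrarily large $m$.
\end{proof}

\section{How large must $k$ be? Proof of Theorem~\ref{th:1}}
\label{sec:8}

It suffices to find $k$ with $\vartheta M_k>2$ and an admissible $k$-tuple. We then apply Theorem~\ref{th:2} with $r=2$. If $h<h'$ are the two smallest elements of $\mathcal H'$, we take $p=x+h$ and $d=h'-h\le h_k-h_1$.

Put $\xi=1-u_1-\dots-u_k$. The integral of $\xi^a$ over the simplex is $a!/(k+a)!$. So for $F=\xi^l$ on the simplex,
\[
I(F)=\frac{(2l)!}{(k+2l)!},\qquad J_j(F)=\frac{(2l+2)!}{(l+1)^2(k+2l+1)!}.
\]
With $k=(2l+1)^2$ this gives $M_k\ge(2l+1)^2/(l+1)^2$. If $\vartheta=1/2+\delta$ and $l=\lceil1/(2\delta)\rceil$, then $\vartheta\ge(l+1)/(2l)$, and
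\[
\vartheta M_k\ge\frac{(2l+1)^2}{2l(l+1)}>2 .
\]
The first $k$ primes above $k$ form an admissible tuple, and its diameter serves as $C_1(\vartheta)$.

For the last assertion take $k=6$ and $F=1+13\xi$ on the simplex. Then
\[
I(F)=\frac1{6!}+\frac{26}{7!}+\frac{338}{8!}=\frac{5418}{9!},\qquad
J_j(F)=\frac2{7!}+\frac{78}{8!}+\frac{1014}{9!}=\frac{1860}{9!}.
\]
Hence $M_6\ge620/301$. Since $0.971\cdot620>602$, we have $\vartheta M_6>2$ for $\vartheta\ge0.971$. The tuple $\{0,4,6,10,12,16\}$ is admissible, so $d\le16$. Theorem~\ref{th:1} is proved. \qed

\section{A further result: almost primes in the other components}
\label{sec:9}

Pintz also proved a sharper form of Theorem~\ref{th:1}, in which all the $x+h_i$ are almost primes \cite[Theorem 2]{Pin1}. Nothing above depends on it, but it follows from the same lemmas. Here we use his idea, in the form given in \cite[Section 3]{Pin3}. The exponent pattern of an integer is the multiset of exponents in its prime factorization.

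\begin{theorem}
\label{th:3}
In Theorem~\ref{th:2} one may also require that every prime factor of each $x+h_i$ exceeds $x^{c_1}$, where $c_1=c_1(k,r,\vartheta)>0$, and that the exponent pattern of $x+h_i$ depends only on $i$.
\end{theorem}

\begin{proof}
Let $0<c<1-2\tau$ and $w<p\le N^c$. If $p\mid L_1(n)$, then $e_p(L_1(n))=1/p-1$ and $e_p(L_i(n))=1/p$ for $i>1$. Substituting these values gives $\Lambda_{y^*}(n)=\Lambda_{y'}(n)$, where $y'$ does not depend on $n$ and is supported on the $\bq$ with $p\nmid|\bq|$ and $|\bq|\le N^\tau$. For these $\bq$
\[
y'(\bq)=y^*(\bq)-y^*(pq_1,q_2,\dots,q_k)+O\Bigl(\frac1p\Bigr)\ll\frac{\log p}{\log N}+\frac1p .
\]
The moduli in the expansion \eqref{eq:kappa} of $\Lambda_{y'}^2$ are prime to $p$. So the proof of \eqref{eq:S1}, with the extra congruence $p\mid L_1(n)$, gives
\[
\frac1N\sum_{\substack{n\le N\\ p\mid L_1(n)}}\Lambda_{y^*}(n)^2\ll\frac{B^k}p\Bigl(\frac{\log p}{\log N}+\frac1p\Bigr)^2+N^{2\tau-1}(\log N)^{O(1)}.
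\]
The same holds for every $L_i$. The sum over $i$ and $w<p\le N^c$ is $\ll(c^2+o(1))B^k$, with a constant depending only on $k$ and $F$.

Let $\mathcal A^*$ be the set of $n\in\mathcal A$ for which no $L_i(n)$ has a prime factor $\le N^c$. By Lemma~\ref{lem:2} and \eqref{eq:ystar}, we can fix $c=c(k,r,\vartheta)$ so small that $\sum_{n\in\mathcal A^*}\Lambda_{y^*}(n)^2\gg NB^k$. On $\mathcal A^*$ each $L_i(n)$ has at most $2/c$ prime factors, counted with multiplicity, so
\[
|\Lambda_{y^*}(n)|\le\prod_{i=1}^k\prod_{p\mid P}\bigl(1+|e_p(L_i(n))|\bigr)\ll B^k .
\]
Hence $|\mathcal A^*|\gg N/B^k$. If $\eta^2\le c$, then on $\mathcal A^*$ we have $\rho(L_i(n))=G$ and $\nu(n)=G^k\gg_\eta B^k$. Thus \eqref{eq:dense} holds with $\mathcal A^*$ in place of $\mathcal A$. Now repeat the proof of Theorem~\ref{th:2}, splitting $\mathcal A^*$ also according to the boundedly many exponent patterns. Since $x\le N^2$, we may take $c_1=c/2$.
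\end{proof}

\noindent
{\bf Remark.}
We have $M_{k+1}\ge M_k$, as one sees by multiplying $F(\bu/(1-\ve))$ by the indicator of $0\le u_{k+1}\le\ve$ and letting $\ve\to0$. By Section~\ref{sec:8}, Theorem~\ref{th:3} with $r=2$ therefore applies to every $k\ge(2\lceil1/(2\delta)\rceil+1)^2$ when $\vartheta=1/2+\delta$, and to every $k\ge6$ when $\vartheta\ge0.971$. These are the ranges in \cite[Theorem 2]{Pin1}.

\end{document}
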